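\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\br}{\bar\varrho}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}

\title[The Hardy--Sobolev--Maz'ya $p$-Laplace equation]{Cylindrical symmetry and a sharp Liouville theorem for the Hardy--Sobolev--Maz'ya $p$-Laplace equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study $-\Delta_pu=|y|^{-s}u^{q-1}$ in $\R^k\times\R^{n-k}$ for all $1<p<n$, $2\le k\le n-1$ and $0<s<\min\{p,k\}$. At the critical exponent every positive weak solution is cylindrically symmetric and monotone. Below it there is no positive solution. We assume neither finite energy nor any condition at infinity. The proofs rest on an integral inequality obtained by comparing a solution with the minimum of its translates.
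\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the Euler--Lagrange equation of the Hardy--Sobolev--Maz'ya inequality. We write $x=(y,z)\in\R^k\times\R^m$, $n=k+m$, and always assume
\[
2\le k\le n-1,\qquad 1<p<n,\qquad 0<s<\min\{p,k\}.
\]
Put $p^*(s)=\frac{p(n-s)}{n-p}$.

\begin{theorem}[\cite{Ma,BT,GM}]\label{t:hsm}
For all $u\in D^{1,p}(\R^n)$,
\begin{equation}\label{hsm}
\Big(\int_{\R^n}\frac{|u|^{p^*(s)}}{|y|^s}\Big)^{p/p^*(s)}\le C\int_{\R^n}|\nabla u|^p,
\end{equation}
and the best constant is attained.
\end{theorem}

Up to a constant factor, the extremals solve the case $q=p^*(s)$ of
\begin{equation}\label{eq}
-\Delta_pu=\frac{u^{q-1}}{|y|^s}\ \text{ in }\R^n,\qquad u\ge0,\quad u\not\equiv0,\quad u\in W^{1,p}_{\loc}(\R^n).
\end{equation}

For $s=0$ this equation is well understood. There is no subcritical solution, by Gidas--Spruck \cite{GS} and Serrin--Zou \cite{SZ}. The critical solutions were classified by Caffarelli--Gidas--Spruck \cite{CGS} for $p=2$, and in \cite{Sc16,Ve} for general $p$ and finite energy. The energy assumption was removed by Ou \cite{Ou} for $p>(n+1)/3$ and by Zhang \cite{Zh} for all $p$.

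For $s>0$ and $k<n$, Secchi--Smets--Willem \cite{SSW} showed that the best constant in \eqref{hsm} can be computed among cylindrically symmetric functions. When $p=2$, moving planes and the Kelvin transform give symmetry and classification results for solutions, see \cite{MFS,CL,CFMS,MS}.

For $p\ne2$ the known classification concerns $s=1$, where Alvino--Ferone--Trombetti \cite{AFT} found an explicit solution. Lin--Ma \cite{LM} proved, for $k\ge3$, that it is the only cylindrically symmetric solution of finite energy up to the invariances. Its stability is studied in \cite{DFZ}, and \cite{CMN} surveys related problems. The identities used in \cite{SZ,Ou,Zh,LM} are built around an explicit solution. For $s\ne0,1$ none is known, and for $p\neq2$ there is no Kelvin transform.

Our results hold for all $p$ and $s$, with no assumption on the solution.

\begin{theorem}\label{t:sym}
Let $q=p^*(s)$ and let $u$ solve \eqref{eq}. After a translation in $z$, $u$ depends only on $|y|$ and $|z|$, is nonincreasing in each of them, and satisfies
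\begin{equation}\label{univ}
u(x)\le C(n,k,p,s)\,|x|^{-\frac{n-p}{p}}.
\end{equation}
Moreover, exactly one of the following holds.
\begin{itemize}
\item[(i)] $u\in D^{1,p}(\R^n)$, and $|x|^{\frac{n-p}{p-1}}u(x)$ has a finite positive limit as $|x|\to\infty$.
\item[(ii)] $\liminf_{|x|\to\infty}|x|^{\frac{n-p}{p}}u(x)>0$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t:liou}
If $p<q<p^*(s)$, then \eqref{eq} has no solution.
\end{theorem}

By Theorem \ref{t:hsm}, the bound on $q$ in Theorem \ref{t:liou} is sharp. Theorem \ref{t:sym} shows that \emph{every} extremal of \eqref{hsm} is cylindrically symmetric, and it removes the symmetry hypothesis from the theorem of Lin--Ma. Two questions are not settled here. We do not know whether (ii) can occur when $p\ne2$, and we do not prove uniqueness of the solutions in (i).

The main tool is Lemma \ref{l:key}. The minimum of the translates of $u$ along a segment is a supersolution, and the energy lost in passing to it is a sum of Weierstrass excess functions. Combined with Pohozaev identities, this bounds the failure of reflection symmetry by terms of lower order. The inequality is a local, quantitative counterpart of Brock's continuous Steiner symmetrization \cite{Br}, which suggested it. To control the lower order terms we count the places where $u$ splits into several peaks. This step uses the doubling lemma of Pol\'a\v cik--Quittner--Souplet \cite{PQS}. It also uses the Pohozaev argument in a neck, which goes back to Schoen (see \cite{Li}) and was developed for the $p$-Laplacian in \cite{Zh}.

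Section 2 contains the a priori estimates. In Section 3 we derive the integral inequality and prove Theorem \ref{t:liou}. Section 4 gives the proof of Theorem \ref{t:sym}.

\section{A priori estimates}

Let $p<q\le p^*(s)$. We identify $\Sigma=\{y=0\}$ with $\R^m$ and fix a unit vector $e_1\in\R^k$. Set $K=|y|^{-s}$, $\A(\mathbf a)=|\mathbf a|^{p-2}\mathbf a$, and
\[
a=\frac{n-p}{p},\quad \alpha=\frac{n-p}{p-1},\quad \beta=\frac{p-s}{q-p},\quad N=p(\beta+1)=\beta q+s,\quad \theta=\frac{\beta p}{4N}<\frac14 .
\]
Then $\beta\ge a$ and $N\ge n$, with equality exactly when $q=p^*(s)$. Equation \eqref{eq} is invariant under the \emph{rescalings} $u\mapsto R^\beta u(\zeta+R\,\cdot)$, $\zeta\in\Sigma$. We abbreviate $\A=\A(\nabla u)$, $u_e=e\cdot\nabla u$ and $\A_e=e\cdot\A$. Unless stated otherwise, constants depend only on $n,k,p,q,s$.

Solutions are locally bounded. Indeed, H\"older's inequality and \eqref{hsm} give $\int Ku^{q-p}|\varphi|^p\le\eps\int|\nabla\varphi|^p$ for $\varphi$ supported in a small ball. The Brezis--Kato iteration then gives $u\in L^t_{\loc}$ for all $t<\infty$. Hence locally $\int_{B_r}Ku^{q-1}\le Cr^{n-p+\delta}$ for some $\delta>0$, and the potential estimate of \cite{KM} bounds $u$. The Harnack inequality for coefficients in Morrey classes \cite[Ch.~3]{MZ} shows that $u$ is positive and continuous. Off $\Sigma$ it is $C^1$ \cite{DiB,To}.

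\begin{lemma}[\cite{PQS}]\label{l:doub}
Let $M\ge1$, and let $\rho$ be continuous and positive on $\bar B(x,2M\rho(x))$. This ball contains a point $x'$ with $\rho(x')\le\rho(x)$ and $\rho\ge\rho(x')/2$ on $\bar B(x',M\rho(x'))$.
\end{lemma}

A point with the last property is called an \emph{$M$-core} of $\rho$. To find one, move repeatedly by at most $M\rho$ to a point where $\rho$ is more than halved. The process must stop.

Define the \emph{regularity scale} of a solution by
\[
\varrho(x)=\sup\{r>0:\ r^\beta\sup\nolimits_{B(x,r)}u\le1\},\qquad \br=\min\{\varrho,1\}.
\]
It is positive and $1$-Lipschitz, and the maximum of $u$ on $\bar B(x,\varrho(x))$ equals $\varrho(x)^{-\beta}$.

\begin{lemma}\label{l:pt}
Every solution satisfies
\begin{gather}
|y|\le C\varrho,\qquad u\le\varrho^{-\beta},\qquad \sup_{B(x,\varrho(x)/2)}u\le C\inf_{B(x,\varrho(x)/2)}u,\label{har}\\
|\nabla u|\le C\,\frac u\varrho\Big(\frac{\varrho}{|y|}\Big)^{s/p}\le C\frac{u}{|y|},\label{grad}\\
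|\nabla u|^p+Ku^q\le CKu^p\varrho^{s-p}\le CK\varrho^{s-N}.\label{en}
\end{gather}
\end{lemma}

\begin{proof}
Near $\{|y|=1\}$ the weight is smooth and $q<\frac{np}{n-p}$. So the Liouville theorem of \cite{SZ} and the blow-up argument of \cite{PQS} bound $u$ there by a universal constant. By scaling, $u\le C|y|^{-\beta}$, and hence $\varrho\ge c|y|$.

Now rescale so that $\varrho(x)=1$. On $B(x,1)$ we have $-\Delta_pu=Vu^{p-1}$ with $0\le V\le K$, which gives the Harnack inequality. The function $v=u/u(x)$ is bounded on $B(x,1/2)$, and $0\le-\Delta_pv\le CK$ there. We have $\int_{B_r}K\le Cr^{n-s}$ for every ball, and $1-\frac sp<\min\{1,\frac{p-s}{p-1}\}$. Therefore \cite{Ki} bounds $v$ in $C^{0,1-s/p}(B(x,1/4))$. The interior gradient estimate \cite{DiB,To} on a ball of radius $r=c|y|$ gives
\[
|\nabla v(x)|\le C\big(r^{-s/p}+r^{(1-s)/(p-1)}\big)\le C|y|^{-s/p}.
\]
This proves \eqref{grad}, and \eqref{en} follows.
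\end{proof}

Lemma \ref{l:pt} and its proof give compactness. Any sequence of solutions $u_j$ has a subsequence with the following properties.
\begin{itemize}
\item $\varrho_j\to\rho$ locally uniformly (possibly $\rho\equiv\infty$), and $S=\{\rho=0\}$ lies in $\Sigma$.
\item $u_j\to w$ and $u_j/u_j(e_1)\to v$, locally uniformly off $S$ and in $C^1_{\loc}$ off $\Sigma$.
\item Either $w>0$ or $w\equiv0$ off $S$.
\end{itemize}
By \eqref{en} and dominated convergence, the gradients converge in $L^p_{\loc}(\R^n\setminus S)$. We keep the notation $\rho,S,w,v$ for such limits.

All error terms will be bounded by
\[
\Xi=\int_{B_{10}}\br^{\,\theta-N}dx\ \ge c.
\]
The same quantity for $R^\beta u(\zeta+R\,\cdot)$ is denoted $\Xi(\zeta,R)$. Covering by balls $B(x,\br(x)/2)$ gives the first of the following estimates, and the second is Chebyshev's inequality:
\begin{equation}\label{xi}
\int_{B_4}K\br^{\,s+\theta-N}\le C\Xi,\qquad |\{\br\le t\}\cap B_{10}|\le\Xi\,t^{N-\theta}.
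\end{equation}
We may replace $\varrho$ by $\br$ in \eqref{en} and in the first inequality of \eqref{grad}, since $\varrho$ occurs there with negative powers.

\begin{lemma}\label{l:poh}
Let $\cL=\frac1p|\nabla u|^p-\frac1qKu^q$. If $X\in C^1_c(\R^n;\R^n)$ and its $y$-components vanish on $\Sigma$, then
\begin{equation}\label{poh}
\int\Big(\cL\operatorname{div}X-\sum_{i,j}\A_iu_j\partial_iX_j\Big)=\frac1q\int u^q\,X\cdot\nabla K.
\end{equation}
\end{lemma}

\begin{proof}
For fields supported off $\Sigma$ this is the Pucci--Serrin identity for $C^1$ solutions \cite{DMS}. For the $y$-components, multiply by a cut-off at $|y|\approx\eps$ and use $|X|\le C|y|$. It remains to treat $X=\eta e$, where $e\in\R^m$ and $\eta\ge0$ has small support.

Put $u_h=u(\cdot+he)$, $d=u_h-u$ and $G=|\nabla u|+|\nabla u_h|$. Take a cut-off $\chi$, equal to $1$ on the support of $\eta$ and supported in a ball where $u$ and $u_h$ stay within $\eps$ of a constant $u_0>0$. Set
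\[
I=\int\chi^2G^{p-2}|\nabla d|^2,\qquad P=\int\chi^2Kd^2,\qquad Q=\int\chi^2G^pd^2 .
\]
Locally $\|d\|_p=O(h)$ and $\|d\|_\infty+\|\nabla d\|_p=o(1)$. So below, all terms containing $\nabla\chi$ are $o(h)$. Test the difference of the equations for $u_h$ and $u$ with $\chi^2d$, and test the equation for $u$ with $\chi^2d^2$. Also test the equations for $u$ and $u_h$ with $(u-u_0)\chi^2d^2$ and $(u_h-u_0)\chi^2d^2$. We get
\[
I\le CP+o(h),\qquad P\le C\sqrt{IQ}+o(h),\qquad Q\le C\eps(P+\sqrt{IQ})+o(h),
\]
where $C$ depends on local bounds for $u$ but not on $\eps$. For small $\eps$ it follows that $P=o(h)$.

Now test \eqref{eq} with $\eta d$. We have $\A\cdot\nabla d\le\frac1p(|\nabla u_h|^p-|\nabla u|^p)$ and $u^{q-1}d\ge\frac1q(u_h^q-u^q)-Cd^2$. Hence
\[
\int\eta\,\big(\cL(\cdot+he)-\cL\big)+\int d\,\A\cdot\nabla\eta\ge-CP=o(h).
\]
Divide by $h$ and let $h\downarrow0$. Doing the same with $-e$ gives equality in the limit, which is \eqref{poh}.
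\end{proof}

\begin{lemma}\label{l:abs}
Let $\nu$ be a locally finite measure, $\gamma\ge0$, and $\phi(x,R)=R^\gamma\nu(B(x,R))$. Suppose there is $C_1$ such that, for every $\eps>0$, we have $\phi(x,R)\le\eps\phi(x,C_1R)+C_\eps$ for all $x,R$. Then $\phi$ is bounded.
\end{lemma}

\begin{proof}
By covering, $\phi(x,C_1R)\le C_2\phi(x',R/2)$ for some $x'\in B(x,C_1R)$. Take $\eps=1/(4C_2)$. If $\phi(x,R)>2C_\eps$, then $\phi(x',R/2)\ge2\phi(x,R)$. Iterating contradicts local finiteness.
\end{proof}

\section{An integral inequality and the Liouville theorem}

Fix a unit vector $e$. Since $k\ge2$, almost every line parallel to $e$ misses $\Sigma$, and we consider only such lines. If $u_e(x)\ne0$, then $x$ is an endpoint of exactly one component of $\{u>u(x)\}$ on its line. Let $\ell(x)\in(0,\infty]$ be the length of this component. If $\ell(x)<\infty$, let $x^*$ be the other endpoint, and write $g^*(x)=g(x^*)$.

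We call $(x,x^*)$ a \emph{regular pair} if also $u_e(x^*)\ne0$. Regular pairs persist and vary continuously under small changes of $x$ and $e$, and under $C^1$-small changes of $u$. By Sard's theorem on each line, almost every $x$ with $u_e(x)\neq0$ and $\ell(x)<\infty$ belongs to a regular pair. On these points $x\mapsto x^*$ preserves the measure $|u_e|\,dx$ and reverses the sign of $u_e$.

The Weierstrass excess function is
\[
\E(\mathbf a,\mathbf b)=\tfrac1p|\mathbf b|^p-\tfrac1p|\mathbf a|^p-\A(\mathbf a)\cdot(\mathbf b-\mathbf a)\ge0 .
\]
It vanishes only for $\mathbf a=\mathbf b$. Let a bar denote the reflection in $e^\perp$. At regular pairs we set
\[
\D_e(x)=\E\big(\overline{\nabla u(x^*)},\nabla u(x)\big),\qquad \W_e(x)=u^{q-1}|u_e|\,|K-K^*|\,|(x+x^*)\cdot e| .
\]
Both are zero elsewhere.

\begin{lemma}\label{l:key}
Let $L>0$ and $0\le\eta\in C^1_c(\R^n)$. For $J\in\mathbb N$ put $w_J=\min_{0\le i\le J}u(\cdot+\frac{iL}{J}e)$, and let $E_L=\liminf_{J\to\infty}\int\eta|\nabla w_J|^p$. Then
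\begin{equation}\label{key}
\begin{aligned}
\frac1p\int\eta|\nabla u|^p-\frac{E_L}p\ge{}&\int_{\{u_e>0,\ \ell<L\}}\eta\D_e+2\int_{\{u_e<0,\ \ell<L\}}\eta^*\A_eu_e\\
&+\int_{\{u_e<0\}}|u_e|\Big(Ku^{q-1}\langle\eta\rangle-\A\cdot\langle\nabla\eta\rangle\Big),
\end{aligned}
\end{equation}
where $\langle g\rangle(x)=\int_0^{\min\{\ell(x),L\}}g(x-he)\,dh$.
\end{lemma}

\begin{proof}
Let $\delta=L/J$, $u^i=u(\cdot+i\delta e)$ and $w^i=\min_{0\le l\le i}u^l$. Put $\psi^i=w^{i-1}-w^i=(w^{i-1}-u^i)_+$. Almost everywhere,
\[
\tfrac1p|\nabla w^{i-1}|^p-\tfrac1p|\nabla w^i|^p=\one_{\{\psi^i>0\}}\E(\nabla u^i,\nabla w^{i-1})+\A(\nabla u^i)\cdot\nabla\psi^i .
\]
Multiply by $\eta$ and integrate. For the last term, use the equation for $u^i$ with the test function $\eta\psi^i$, and then shift the variable by $i\delta e$. Summing over $i$ gives
\begin{equation}\label{disc}
\frac1p\int\eta\big(|\nabla u|^p-|\nabla w_J|^p\big)=\int\eta\sum_{i=1}^J\one_{\{\psi^i>0\}}\E(\nabla u^i,\nabla w^{i-1})+\int\big(Ku^{q-1}T_J\eta-\A\cdot T_J\nabla\eta\big),
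\end{equation}
where
\[
T_Jg(x)=\sum_{i=1}^Jg(x-i\delta e)\Big(\min_{1\le l\le i}u(x-l\delta e)-u(x)\Big)_+ .
\]

Let $g$ be continuous with compact support. Then $|T_Jg|\le L\|g\|_\infty|u(x-\delta e)-u(x)|/\delta$, and this majorant converges in $L^p_{\loc}$. If $u_e(x)\ge0$, then $T_Jg(x)\to0$. For almost every $x$ with $u_e(x)<0$, the positive part in $T_Jg$ equals $\delta|u_e(x)|+o(\delta)$ when $i\delta\le\ell(x)-\eps$, and it vanishes when $i\delta\ge\ell(x)+\eps$. Here $\eps>0$ is arbitrary and $\delta$ is small. Hence $T_Jg\to(u_e)_-\langle g\rangle$ almost everywhere and in $L^p$. We can therefore pass to the limit in the last term of \eqref{disc}, and use Fatou's lemma in the preceding one.

Next let $(x,x^*)$ be a regular pair with $u_e(x)>0$ and $\ell(x)<L$. The first index $i$ with $\psi^i(x)>0$ satisfies $i\delta\to\ell(x)$ and $w^{i-1}(x)=u(x)$. Keep only this term of the sum in \eqref{disc}. By Fatou's lemma, the lower limit of the first integral on the right is at least
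\[
\int_{\{u_e>0,\ \ell<L\}}\eta\,\E(\nabla u(x^*),\nabla u(x))=\int_{\{u_e>0,\ \ell<L\}}\eta\,\big(\D_e+2|\A_e^*|\,u_e\big).
\]
The substitution $x\mapsto x^*$ in the last term gives \eqref{key}.
\end{proof}

In the rest of this section $\eta=\chi^p$, where $\chi$ is a smooth radial cut-off that equals $1$ on $B_1$ and is supported in $B_2$.

\begin{proposition}\label{p:z}
Let $\underline u_e(x)=\min_{0\le h\le1}u(x+he)$ and $\kappa=\frac{n-s}q-\frac{n-p}p\ge0$. Let $de$ be the uniform probability measure on the unit sphere of $\R^m$. Then
\begin{equation}\label{zineq}
\kappa\int_{B_1}Ku^q+\iint_{B_1}\big(\one_{\{\ell<1\}}\D_e+K\underline u_e^{\,q}\big)\,dx\,de\le C\,\Xi .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1.} Apply \eqref{key} with $e\in\R^m$ and $L=1$. Since $K$ is constant on each line, the coarea formula gives
\[
\int_{\{u_e<0\}}|u_e|Ku^{q-1}\langle\eta\rangle=\frac1q\int\eta K\big(u^q-\underline u_e^{\,q}\big).
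\]
As a finite minimum of solutions, $w_J$ satisfies $-\Delta_pw_J\ge Kw_J^{q-1}$. Testing with $\eta w_J$ and using Young's inequality,
\[
\int\eta K\underline u_e^{\,q}\le(1+\eps)E_1+C_\eps\int_{B_2}u^p\le(1+\eps)E_1+C_\eps\Xi .
\]
Fix $\eps$ with $p(1+\eps)<q$. Since $|\eta-\eta^*|\le C\ell$, we obtain
\begin{equation}\label{onedir}
\int\eta\cL-2\int_{\{u_e<0\}}\eta\A_eu_e\ge\int_{\{u_e>0,\ \ell<1\}}\eta\D_e+c\int\eta K\underline u_e^{\,q}-C\Xi-C\mathcal R,
\end{equation}
where $\mathcal R=\int_{B_3}\min\{\ell,1\}|\nabla u|^{p-1}|u_e|$.

\emph{Step 2.} We show that $\mathcal R\le C\Xi$. For dyadic $\lambda\le1$, let $\mathcal R_\lambda$ be the part of $\mathcal R$ coming from $F_\lambda=B_3\cap\{\lambda/2<\br\le\lambda\}$. On $F_\lambda$ we have $u\le C\lambda^{-\beta}$ and
\[
|\nabla u|^{p-1}\le C\lambda^{1-p}g_\lambda u^{p-1},\qquad g_\lambda=(\lambda/|y|)^{s(p-1)/p}.
\]
On a line $l$ parallel to $e$, the function $g_\lambda$ is constant, and the coarea formula gives
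\[
\int_{l\cap F_\lambda}\min\{\ell,1\}u^{p-1}|u_e|\le2\int_0^{C\lambda^{-\beta}}\tau^{p-1}\,|\{u>\tau\}\cap l\cap B_4|\,d\tau\le C\int_{l\cap B_4}(\lambda+\br)^{-\beta p}.
\]
By \eqref{xi}, $F_\lambda$ is covered by at most $C\Xi\lambda^{N-n-\theta}$ balls of radius $\lambda$. Let $P$ be the union of the lines that meet these balls. The mean of $g_\lambda$ over any ball of radius $\lambda$, in $\R^n$ or in $e^\perp$, is bounded. Split $P\cap B_4$ into $\{\br\ge\Lambda\lambda\}$ and $\{\br<\Lambda\lambda\}$, where $\Lambda\ge1$. Using \eqref{xi} for the second part,
\[
\mathcal R_\lambda\le C\lambda^{1-p}\int_{P\cap B_4}g_\lambda(\lambda+\br)^{-\beta p}\le C\Xi\,\lambda^{-\theta}\big(\Lambda^{-\beta p}+\lambda\Lambda^N\big).
\]
The choice $\Lambda=\lambda^{-1/(2N)}$ gives $\mathcal R_\lambda\le C\Xi\lambda^\theta$, which is summable.

\emph{Step 3.} The average over $e$ of the left side of \eqref{onedir} is $\frac1m\int\eta\,(m\cL-|\nabla u|^{p-2}|\nabla_zu|^2)$. Use \eqref{poh} with $X=\eta\,(y,0)$, and test \eqref{eq} with $\eta u$. The terms containing $\nabla\eta$ are bounded by
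\[
C\int_{B_2}\Big(|y|\big(|\nabla u|^p+Ku^q\big)+u|\nabla u|^{p-1}\Big)\le C\int_{B_2}K\br^{\,s+1-N}\le C\Xi .
\]
Therefore
\[
\int\eta\big(m\cL-|\nabla u|^{p-2}|\nabla_zu|^2\big)=\int\eta\Big(n\cL-|\nabla u|^p+\frac sqKu^q\Big)+O(\Xi)=-\kappa\int\eta Ku^q+O(\Xi).
\]
Since $\D_{-e}=\D_e$, this proves \eqref{zineq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:liou}]
Suppose $u$ is a solution, and let $\mu=Ku^q\,dx$. Here $\kappa>0$, so $\mu(B_1)\le C\Xi$.

If $\varrho(x)\le\lambda$, Lemma \ref{l:doub} gives a $1$-core $x'$ of $\varrho$ within distance $2\lambda$ of $x$. The ball $\bar B(x',\varrho(x'))$ contains a point where $u=\varrho(x')^{-\beta}$. So \eqref{har} yields
\[
\mu(B(x,4\lambda))\ge c\varrho(x')^{n-N}\ge c\lambda^{n-N}.
\]
By covering, $|\{\varrho\le\lambda\}\cap B_{10}|\le C\lambda^N\mu(B_{20})$ for $\lambda\le1$. Summing over dyadic $\lambda\le\delta$ gives
\[
\mu(B_1)\le C\Xi\le C\delta^\theta\mu(B_{20})+C\delta^{-N}\qquad(0<\delta<1).
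\]
After rescaling, $\phi(x,R)=R^{N-n}\mu(B(x,R))$ satisfies the hypothesis of Lemma \ref{l:abs} for $x\in\Sigma$. This extends to all $x$. Indeed, if $|y|\le2R$, the ball lies in a ball of radius $3R$ centred on $\Sigma$. If $|y|\ge2R$, then $\phi\le C$ by Lemma \ref{l:pt}. So $\phi$ is bounded. Since $N>n$, letting $R\to\infty$ gives $\mu=0$, a contradiction.
\end{proof}

From now on $q=p^*(s)$, so that $\beta=a$ and $N=n$. The next inequality has an error term that vanishes for symmetric solutions.

\begin{proposition}\label{p:exact}
Let $e$ be a unit vector of $\R^k$ or of $\R^m$. Write $x=(x',\xi)$ with $\xi=x\cdot e$, and let $Z=\{|x'|\le2\}$. Assume $\varrho(x)\ge c|x|$ for large $x\in Z$, which is automatic if $e\in\R^k$. Then
\begin{equation}\label{exact}
\int_{\{x,x^*\in B_1\}}(\D_e+\W_e)\le C\int_{Z\cap\{\max(|x|,|x^*|)\ge1\}}|\nabla u|^{p-1}|u_e|\min\{1,|\xi+\xi^*|\}.
\end{equation}
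If $e\in\R^k$, the right side is at most $C\Xi$.
\end{proposition}

\begin{proof}
In $Z$ we have $u\to0$ at infinity, so $\ell<\infty$. Also $|\nabla u|^p+Ku^q$ is integrable on $Z$, by \eqref{en} and $n-s>1$. Put $V(x)=\int_0^\xi\eta(x',t)\,dt$, which is odd and nondecreasing in $\xi$. Drop $E_L$ in \eqref{key}, let $L\to\infty$, and add the inequalities for $e$ and $-e$:
\[
\frac2p\int\eta|\nabla u|^p\ge\int\eta\D_e+2\int\eta^*\A_eu_e-\int Ku^{q-1}u_e(V-V^*)+\int u_e\A\cdot\big(\nabla V-(\nabla V)^*\big).
\]
Next use \eqref{poh} with $X=Ve$, after a cut-off at infinity. It gives
\[
\frac1p\int\eta|\nabla u|^p=\int u_e\A\cdot\nabla V+\frac1q\int u^q\partial_e(VK)=\int u_e\A\cdot\nabla V-\int Ku^{q-1}u_eV .
\]
Integrals containing $Ku^{q-1}u_e$ are computed line by line. Combining the two formulas,
\[
\int\eta\D_e+\int Ku^{q-1}u_e(V+V^*)\le\int u_e\Big(\A\cdot\big(\nabla_{x'}V+(\nabla_{x'}V)^*\big)+\A_e(\eta-\eta^*)\Big).
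\]
By the substitution $x\mapsto x^*$, the second integral equals $\frac12\int u^{q-1}u_e(K-K^*)(V+V^*)$. This integrand is nonnegative, because $K$ is even and nonincreasing in $|\xi|$. It equals $\W_e$ when $x,x^*\in B_1$. On the right, $\nabla_{x'}V$ is odd in $\xi$ and $\eta$ is even. So the bracket is at most $C|\nabla u|^{p-1}\min\{1,|\xi+\xi^*|\}$. It vanishes outside $Z$, and also when $x,x^*\in B_1$. This proves \eqref{exact}.

If $e\in\R^k$, then $|\xi|,|\xi^*|\le Cu(x)^{-1/a}$ by \eqref{har}. The integrand on the right of \eqref{exact} is therefore at most
\[
CK\br^{\,s-p}u^{p-\theta/a}\le CK\br^{\,s+\theta-n}.
\]
On $Z\setminus B_3$ it is also at most $C|x|^{-n}$. Now use \eqref{xi}.
\end{proof}

\section{Cylindrical symmetry of solutions}

For a ball $B$, define the \emph{defect}
\[
\mathbf D(B)=\iint_{\{x,x^*\in B\}}\D_e\,dx\,de+\int_{\{x,x^*\in B\}}\W_{e_1}\,dx,
\]
where $e$ runs over the unit sphere of $\R^m$. It is invariant under rescalings. Propositions \ref{p:z} and \ref{p:exact} give
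\begin{equation}\label{def}
\mathbf D(B(\zeta,R))\le C\,\Xi(\zeta,2R),\qquad \Xi(\zeta,R)=R^{-\theta}\int_{B(\zeta,10R)}\min\{\varrho,R\}^{\theta-n}.
\end{equation}

We record two more consequences. Suppose $0<4|y_0|\le R$ and $u(y_0,z)\ge\tau$ for $|z-\zeta|\le2R$. By \eqref{grad}, $u\ge c\tau$ for these $z$ and $|y-y_0|\le|y_0|/2$. So the last term on the left of \eqref{zineq} yields
\begin{equation}\label{plat}
\tau^q|y_0|^{k-s}R^m\le C\,\Xi(\zeta,R).
\end{equation}
On the other hand, $\varrho\ge c|y|$ and $n-\theta>k$ imply
\begin{equation}\label{flat}
\Xi(\zeta,R)\le C(R/\lambda)^{m-\theta}\quad\text{if }\varrho\ge\lambda\text{ on }B(\zeta,10R)\text{ and }\lambda\le R .
\end{equation}

Let $w>0$ be a limit of solutions, as in Section 2. We say that $w$ is \emph{balanced} if $\W_{e_1}=0$, and $\D_e=0$ for all $e\in\R^m$, at all of its regular pairs. Since regular pairs persist, $w$ is balanced whenever the defect of $u_j$ carried by each compact subset of $\R^n\setminus\Sigma$ tends to zero. We say that $w$ has \emph{no plateau} if, for all $y_0\ne0$ and $\tau>0$, the set $\{z:w(y_0,z)\ge\tau\}$ does not contain arbitrarily large balls.

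\begin{lemma}\label{l:rig}
Let $w>0$ be balanced with no plateau. Then $w$ is even in $y_1=y\cdot e_1$ and nonincreasing in $|y_1|$. It is also radial and nonincreasing in $z$ about some $\zeta\in\R^m$.
\end{lemma}

\begin{proof}
\emph{Step 1.} On a line parallel to $e_1$ we have $w\le C|y|^{-a}\to0$. For almost every $\tau$, the endpoints of each component of $\{w>\tau\}$ on this line form a regular pair. As $\W_{e_1}=0$, the component is centred at $y_1=0$. This gives the first assertion.

\emph{Step 2.} We claim that $\Omega=\{y_1>0,\ \nabla w\ne0\}$ is connected. Off $\Sigma$ the source is positive and locally Lipschitz. Therefore $\nabla w\in W^{1,1}_{\loc}$ \cite{DS,Sc14} and $\A(\nabla w)\in W^{1,2}_{\loc}$ \cite{CM}.

Let $O$ be a component of $\Omega$. In the half-space $\{y_1>0\}$ both fields are continuous and vanish on $\partial O$. So multiplication by $\one_O$ commutes with their weak derivatives. Hence $\one_O\nabla w=\nabla W$ for a $C^1$ function $W$ on the half-space, and
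\[
-\Delta_pW=\one_OKw^{q-1}\ge0,\qquad \partial_{y_1}W\le0 .
\]
Let $x$ lie in another component. Then $W$ equals a constant $\tau$ near $x$, and $W\ge\tau$ on a thin cylinder joining $x$ to $\{y_1=0\}$. By the strong minimum principle $W\equiv\tau$ on this cylinder, so the cylinder misses $O$.

Thus each half-line normal to $\{y_1=0\}$ meets at most one component. It meets at least one, because $w>0$ decays along it. The projections of the components are disjoint open sets covering $\{y_1=0\}$, which proves the claim. Also $\Omega$ is dense in the half-space, since $\Delta_pw\neq0$.

\emph{Step 3.} Take a regular pair in a direction $e\in\R^m$, and let $\Pi$ be the reflection exchanging its points. The positions $\xi_\pm(x',\tau)$ of the nearby endpoints are $C^1$ functions. The condition $\nabla w(x^*)=\overline{\nabla w(x)}$ says exactly that $\xi_++\xi_-$ has zero gradient. So $w=w\circ\Pi$ on an open set, which by Step 1 we may take inside $\Omega$. Solutions are analytic off $\Sigma$ wherever their gradient is nonzero. Hence the interior of $\{w=w\circ\Pi\}$ is relatively closed in $\Omega$. By Steps 1 and 2, $w\equiv w\circ\Pi$.

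\emph{Step 4.} There is a regular pair in some direction of $\R^m$. Otherwise $w(y_0,\cdot)$ has no bounded superlevel component on any line, so it is quasiconvex. It is then bounded below by a positive constant on a half-space, which gives a plateau.

Let $\mathcal G$ be the group of isometries of $\R^m$ that preserve $w$. By Step 3 it contains reflections whose normals fill a nonempty open set. Reflecting these normals in one another along great circles, we obtain all unit vectors. So the linear parts of $\mathcal G$ fill $O(m)$. If $\mathcal G$ contained a nontrivial translation, its conjugates would make $w$ periodic in $m$ independent directions, again giving a plateau. Hence $\mathcal G\cong O(m)$. The element with linear part $-I$ is central, so its unique fixed point $\zeta$ is fixed by $\mathcal G$. Thus $w$ is radial about $\zeta$.

By Step 3, no regular pair lies on an open ray from $\zeta$. So if $w(y_0,\cdot)$ increased somewhere along such a ray, it could not decrease afterwards. This would give a plateau.
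\end{proof}

\begin{lemma}\label{l:A0}
There is a constant $A_0\ge1$ with the following property. If a limit $w>0$ is radial and nonincreasing in $z$ about $\zeta$, and $S\subset\{\zeta\}$, then $|x-\zeta|\le A_0\rho(x)$ for all $x$.
\end{lemma}

\begin{proof}
Suppose $|x-\zeta|>8M\rho(x)$ with $M$ large. Lemma \ref{l:doub} gives an $M$-core $(y',z')$ of $\rho$ at distance at least $6M\lambda$ from $\zeta$, where $\lambda=\rho(y',z')$. By \eqref{har}, $|y'|\le C\lambda$ and $w(\lambda e_1,z')\ge c\lambda^{-a}$. By monotonicity, the same lower bound holds for $z$ in a ball of radius $M\lambda/50$ with $z'$ on its boundary. Apply \eqref{plat} and \eqref{flat} to $u_j$ with $R=M\lambda/100$. We get $M^m\le CM^{m-\theta}$, which bounds $M$.
\end{proof}

Next we study limits of small amplitude. Let $\Gamma(x)=|x|^{-\alpha}$.

\begin{lemma}\label{l:pole}
Suppose that $w\equiv0$, that $0$ is an isolated point of $S$, and that $v$ is unbounded near $0$. Then $v=\Gamma$.
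\end{lemma}

\begin{proof}
The function $v$ is positive and $p$-harmonic off $S$. By \cite{Se,KV}, there is $b>0$ such that $H=v-b\Gamma$ is bounded near $0$ and $|x|^{\alpha+1}\nabla H\to0$ as $x\to0$. Each $u_j$ is $p$-superharmonic and positive on $\R^n$. So comparison gives $v\ge(\min_{|x|=t}v)\,t^\alpha\Gamma$ for $|x|\ge t$, when $t$ is small. Letting $t\to0$ gives $H\ge0$. Since $\nabla\Gamma\ne0$, the strong maximum principle shows that $H\equiv0$ or $H>0$. In the first case $v(e_1)=1$ gives $b=1$, and we are done.

Suppose $H>0$. Comparing $(1+\eps)v$ with $b\Gamma+\min_{|x|=t}H$ in $B_t\setminus\{0\}$ shows that $H\ge\min_{|x|=t}H$ there. So these minima increase to a limit $\gamma\in(0,\infty)$ as $t\downarrow0$. On small dyadic annuli, $H$ solves a linear divergence form equation whose ellipticity ratio is bounded. The Harnack and Caccioppoli inequalities then give $H(t\,\cdot)\to\gamma$ in $W^{1,2}_{\loc}(\R^n\setminus\{0\})$.

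Let $\chi$ be a radial cut-off equal to $1$ near $0$, and put
\[
\mathcal P[f]=\tfrac1p|\nabla f|^px-(x\cdot\nabla f+af)\A(\nabla f).
\]
Use \eqref{poh} with $X=\chi(x/t)x$, and test \eqref{eq} with $\chi(x/t)u_j$. This gives
\[
\int\Big(\mathcal P[u_j]-\frac1qKu_j^q\,x\Big)\cdot\nabla\big(\chi(x/t)\big)=0 .
\]
Divide by $u_j(e_1)^p$, let $j\to\infty$, and rescale. For small $t$ we get
\[
t^{-\alpha}\int\mathcal P\big[b\Gamma+t^\alpha H(t\,\cdot)\big]\cdot\nabla\chi=0 .
\]
A direct computation shows that $\mathcal P[b\Gamma]=0$. So as $t\to0$ the left side tends to $-a\gamma\int\A(b\nabla\Gamma)\cdot\nabla\chi$, which is not zero. This is a contradiction.
\end{proof}

Put $A=2A_0$. Call a ball $B$ \emph{simple} if there is a point $x_B\in\R^n$ such that
\[
|x-x_B|\le A\varrho(x)\quad\text{for all }x\in B .
\]
Let $\sigma(x)$ be the supremum of the radii of the simple balls centred at $x$. Either $\sigma\equiv\infty$, or $\sigma$ is finite and $1$-Lipschitz. Moreover $\sigma\ge\varrho/2\ge c|y|$.

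On a simple ball of radius $d\le R$ we have $\int\min\{\varrho,R\}^{\theta-n}\le Cd^\theta$. Covering by balls of radius $\frac12\min\{\sigma,R\}$ therefore gives
\begin{equation}\label{sig}
\Xi(\zeta,R)\le CR^{-\theta}\int_{B(\zeta,11R)}\min\{\sigma,R\}^{\theta-n}.
\end{equation}
Note also that a ball which is simple for all $u_j$ contains at most one point of $S$.

\begin{lemma}\label{l:neck}
Let $\zeta\in S$, and suppose that a fixed ball centred at $\zeta$ is simple for all $u_j$. If $w>0$, then $w(\zeta+te_1)\to\infty$ as $t\downarrow0$. If $w\equiv0$, then $v$ is a multiple of $\Gamma(\cdot-\zeta)$.
\end{lemma}

\begin{proof}
Let $x_j$ minimize $\varrho_j$ on a smaller closed ball $B$ centred at $\zeta$. Put $\lambda_j=\varrho_j(x_j)\to0$, and let $\zeta_j$ be the projection of $x_j$ to $\Sigma$. Simplicity and \eqref{har} give $|x-\zeta_j|\le C\varrho_j(x)$ on $B$. In particular $\zeta_j\to\zeta$.

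Set $\omega_j(t)=t^au_j(\zeta_j+te_1)$. By \eqref{har}, $\omega_j(\lambda_j)\ge c$. By \eqref{grad}, $\log\omega_j$ is uniformly Lipschitz in $\log t$. Let $t_j$ minimize $\omega_j$ on $[\lambda_j,1]$. If $\omega_j(t_j)\not\to0$, then $w(\zeta+te_1)\ge c't^{-a}$ for $t<1$, with some $c'>0$.

Otherwise $t_j/\lambda_j\to\infty$. Rescale $u_j$ with centre $\zeta_j$ and radius $t_j$. The normalized limit $\tilde v$ satisfies $\tilde v(te_1)\ge t^{-a}$ for $t<1$, so $\tilde v=\Gamma$ by Lemma \ref{l:pole}. Since $\alpha>a$, the minimality of $t_j$ forces $t_j\to1$. Thus $w\equiv0$, and $v$ is a multiple of $\Gamma(\cdot-\zeta)$.
\end{proof}

\begin{lemma}\label{l:core}
There are constants $M\ge2$ and $c_0>0$ such that, for every solution with finite $\sigma$, every $M$-core $x_0$ of $\sigma$ satisfies
\[
\mathbf D\big(B(x_0,M\sigma(x_0)/2)\big)\ge c_0 .
\]
\end{lemma}

\begin{proof}
Suppose not. After rescaling, we find solutions $u_j$ and bounded points $x_j$ with
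\[
\sigma_j(x_j)=1,\qquad \sigma_j\ge\tfrac12\ \text{ on }B(x_j,j),\qquad \mathbf D(B(x_j,j/2))\to0 .
\]
Pass to a limit. Then $\rho$ is finite, $S$ is discrete, and Lemma \ref{l:neck} applies at every point of $S$. We claim that for some $\zeta\in\Sigma$,
\begin{equation}\label{one}
S\subset\{\zeta\},\qquad |x-\zeta|\le A_0\rho(x)\ \text{ for all }x .
\end{equation}

Suppose first that $w\equiv0$. Then $S\ne\emptyset$, because $u_j$ attains the value $\varrho_j(x_j)^{-a}\ge2^{-a}$ in $\bar B(x_j,2)$. By Lemma \ref{l:neck}, $S$ is a single point $\zeta$. Since $u_j\to0$ away from $\zeta$, we have $\rho(x)\ge|x-\zeta|$.

Suppose now that $w>0$. Then $w$ is balanced. By \eqref{sig} and the computation giving \eqref{flat}, $\Xi_j(\zeta',R)\le CR^{m-\theta}$ for fixed $\zeta'$, fixed $R\ge1$ and large $j$. So \eqref{plat} shows that $w$ has no plateau. By Lemma \ref{l:rig}, $w$ is radial and nonincreasing in $z$ about some $\zeta$. By Lemma \ref{l:neck}, $w$ is unbounded near each point $\zeta'\in S$. By monotonicity, the whole segment $[\zeta,\zeta']$ then lies in $S$, so $\zeta'=\zeta$. Lemma \ref{l:A0} now gives \eqref{one}.

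Finally, \eqref{one} implies that $B(x_j,2)$ is simple for large $j$. If $S=\emptyset$, take $x_B=\zeta$. If $S=\{\zeta\}$, take the point $x_B$ of the simple ball $B(\zeta,1/4)$. This point tends to $\zeta$, so outside $B(\zeta,1/4)$ we can use \eqref{one} and $A=2A_0$. In both cases we contradict $\sigma_j(x_j)=1$.
\end{proof}

\begin{proposition}\label{p:count}
For every solution, $\Xi(\zeta,R)\le C$ for all $\zeta$ and $R$, and $\mathbf D(\R^n)<\infty$. Moreover $\liminf_{|x|\to\infty}\sigma(x)/|x|>0$.
\end{proposition}

\begin{proof}
If $\sigma\equiv\infty$, this follows from \eqref{sig} and \eqref{def}. Otherwise, choose a maximal family of $M$-cores $x_i$ of $\sigma$ such that the balls $B(x_i,\sigma_i)$ are disjoint, where $\sigma_i=\sigma(x_i)$. The measure $\nu=\sum_i\delta_{x_i}$ is locally finite.

If two $M$-cores are at distance at most $M$ times the larger of their values of $\sigma$, then these values differ by a factor at most $2$. This has two consequences. First, the balls $B(x_i,M\sigma_i/2)$ have bounded overlap. Second, by Lemma \ref{l:doub} and maximality,
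\begin{equation}\label{dist}
\operatorname{dist}(x,\{x_i\})\le(2M+3)\,\sigma(x)\quad\text{for all }x .
\end{equation}

At most $C$ of the points $x_i\in B(\zeta,R)$ have $M\sigma_i>R$. Applying Lemma \ref{l:core} to the others and using \eqref{def}, we get
\[
\nu(B(\zeta,R))\le C+C\,\mathbf D(B(\zeta,2R))\le C+C\,\Xi(\zeta,4R).
\]
Conversely, split the integral in \eqref{sig} into $\{\sigma\le\delta R\}$ and its complement. By \eqref{dist},
\[
\Xi(\zeta,R)\le C\delta^\theta\,\nu(B(\zeta,CR))+C\delta^{-n}\qquad(0<\delta<1).
\]
So $\nu$ satisfies the hypothesis of Lemma \ref{l:abs} with $\gamma=0$. As in the proof of Theorem \ref{t:liou}, balls not centred on $\Sigma$ cause no difficulty, because $\sigma\ge c|y|$. Hence $\nu(\R^n)\le C$. The assertions follow from the last display, \eqref{def} and \eqref{dist}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sym}]
Put $u_T=T^au(T\,\cdot)$ and $\omega(T)=u_T(e_1)$. We call any limit of $u_{T_j}$ with $T_j\to\infty$ a \emph{blow-down}. By Proposition \ref{p:count}, for each blow-down the set $S\setminus\{0\}$ is discrete, and Lemma \ref{l:neck} applies at its points. We distinguish two cases. By \eqref{grad}, the distinction does not depend on the choice of $e_1$.

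\emph{Case 1: $\inf_{T\ge1}\omega(T)=0$.} Given $T_j\to\infty$, let $t_j$ minimize $\omega$ on $[1,T_j]$. Then $t_j\to\infty$ and $\omega(t_j)\to0$. The blow-down along $t_j$ has $w\equiv0$ and $v(te_1)\ge t^{-a}$ for $t<1$. If $S$ had a point $\zeta\ne0$, Lemma \ref{l:neck} would make $v$ bounded near $0$. So $S=\{0\}$, and $v=\Gamma$ by Lemma \ref{l:pole}. Since $\alpha>a$, minimality forces $t_j/T_j\to1$. Thus every blow-down has $w\equiv0$, $S=\{0\}$ and $v=\Gamma$.

In particular $u(x)\le C_\eps|x|^{-\alpha+\eps}$ for every $\eps>0$. By \eqref{en}, $u\in D^{1,p}(\R^n)$. Also $\int Ku^{q-1}<\infty$, because $(q-1)\alpha+s-n=\frac{p-s}{p-1}>0$. Testing \eqref{eq} with $\eta(x/T)$, we find
\[
\big(T^\alpha u(Te_1)\big)^{p-1}\int\A(\nabla\Gamma)\cdot\nabla\eta\ \longrightarrow\ \int Ku^{q-1}.
\]
So (i) holds.

\emph{Case 2: $\inf_{T\ge1}\omega(T)>0$.} Every blow-down has $w>0$ and $w(te_1)\to\infty$ as $t\downarrow0$. It is balanced, because $\mathbf D(\R^n)<\infty$. It has no plateau, by \eqref{plat} and $\Xi\le C$. By Lemma \ref{l:rig}, $w$ is radial and nonincreasing in $z$ about some $\zeta$. By Lemma \ref{l:neck} and monotonicity, the segment from $\zeta$ to any point of $S$ lies in $S$. As $0\in S$ and $S\setminus\{0\}$ is discrete, we get $\zeta=0$ and $S=\{0\}$. Harnack's inequality on spheres now gives (ii). Since $e_1$ was arbitrary, $w$ is even and nonincreasing in $|x\cdot e|$ for every unit vector $e$ of $\R^k$ or of $\R^m$.

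\emph{Symmetry.} In both cases every blow-down has $S=\{0\}$. So $\varrho(x)\ge c|x|$ for some $c>0$ depending on $u$. Let $e$ be a unit vector of $\R^k$ or of $\R^m$, and apply \eqref{exact} to $u_T$. As $T\to\infty$, the left side increases to $\int_{\R^n}(\D_e+\W_e)$, computed for $u$.

On the domain of integration on the right, $u_T(x)=u_T(x^*)\le C\min\{1,|x|^{-a}\}$. By \eqref{en}, the integrand is therefore at most
\[
C\,K\,|x|^{s-p}\min\{1,|x|^{p-n}\},
\]
which is integrable on $Z$ and independent of $T$. Along a blow-down sequence, the integrand tends to zero almost everywhere. This is clear where $w_e=0$, which covers Case 1. In Case 2, a point with $w_e\ne0$ forms a regular pair of $w$ with its mirror image in $e^\perp$, so $\xi+\xi^*\to0$ there.

By dominated convergence, $\D_e=\W_e=0$ for $u$. Thus $u$ is balanced for every choice of $e_1$. It has no plateau, since it tends to zero at infinity. Lemma \ref{l:rig} shows that $u$ is radial and nonincreasing in $y$, and also in $z$ about some point $\zeta$. Finally, Lemma \ref{l:A0} applied to the constant sequence $u_j=u$ gives $u\le\varrho^{-a}\le A_0^a|x-\zeta|^{-a}$. This is \eqref{univ}.
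\end{proof}

\end{document}
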